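\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\preceq}{\preccurlyeq}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pty}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\smax}{\mathbb{S}_{\max}}
\newcommand{\BB}{\mathbb{B}_{\mathrm{s}}}
\newcommand{\adj}{^{\mathrm{adj}}}
\newcommand{\bal}{\mathrel{\nabla}}
\newcommand{\bala}{\mathrel{|\nabla|}}
\newcommand{\relint}{\operatorname{relint}}

\title{Short Proofs of the Tropical Cramer Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
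\subjclass[2020]{15A80, 14T10}
\keywords{Tropical algebra, semirings with symmetry, balances, Cramer
systems, Gondran--Minoux theorem}

\begin{document}
\begin{abstract}
We give short, self-contained proofs of the Cramer type theorems of Akian,
Gaubert and Guterman for linear systems over extensions of the tropical
semiring. Their existence theorem and their generalized Gondran--Minoux
theorem are obtained in full generality, the latter under fewer hypotheses,
from one lemma on subsolutions and a product over circuits. Their uniqueness
theorem follows from an induction in which two columns are merged. That
theorem needs a hypothesis missing from its published statement, as we show
by counterexamples.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations}
Tropical addition is the maximum, so nothing cancels in a tropical sum. One
can still say that a sum ``vanishes'' when its maximum is reached twice or,
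if the terms carry signs, when it is reached with both signs. In the second
case one works in the symmetrized max-plus semiring $\smax$ of
Plus~\cite{Plus}. Its elements are positive, negative or balanced, and
equations are replaced by balances, written $\bal$. Much of Cramer's theory
holds in this setting.

\begin{theorem}[\cite{Plus,Gau92}]\label{th-smax}
Let $A$ be an $n\times n$ matrix and $b$ an $n$-vector over $\smax$.
\begin{enumerate}
\item A signed solution of $Ax\bal b$ satisfies $(\det A)x\bal A\adj b$.
\item If $\det A$ is not the zero element, a signed solution exists.
\item The system $Ax\bal 0$ has a non-zero signed solution if and only if
$\det A$ is balanced.
\end{enumerate}
\end{theorem}

The third assertion extends a theorem of Gondran and Minoux~\cite{GM78}.
Unsigned counterparts are due to Richter-Gebert, Sturmfels and
Theobald~\cite{RGST} and to Izhakian and Rowen~\cite{IR09}. Building
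on~\cite{AGG09}, Akian, Gaubert and Guterman~\cite{AGG14} unified these
results by stating each of the three assertions for an axiomatic class of
semirings with a symmetry: these are their Theorems~4.18, 5.11 and~6.9.
Versions of Cramer's rule and of the Jacobi algorithm over semiring pairs
were given later by Akian, Gaubert and Rowen~\cite{AGR}.

In~\cite{AGG14}, existence is derived from a Jacobi iteration, analyzed
through Kleene stars, identities for adjugate matrices and a generalization
of a theorem of Yoeli~\cite{Yoeli}. The homogeneous theorem uses in addition
the Frobenius--K\"onig theorem, an induction for degenerate matrices, the
normal form supplied by the Hungarian algorithm~\cite{But94}, and two
separate block constructions of a solution.

\subsection{Main results}
We prove the three theorems directly from the axioms.

Theorem~\ref{th-exists} is the existence theorem
\cite[Th.~5.11]{AGG14}, with the same hypotheses and conclusion.
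Theorem~\ref{th-hom} is the homogeneous theorem \cite[Th.~6.9]{AGG14}, with
one hypothesis removed and another weakened. Both come from
Lemma~\ref{lem-grow}, by which any thin subsolution of $x\bal Gx+h$ grows
into a solution. For the affine system the subsolution is $0$. For the
homogeneous system it is a vector carried by a circuit $c$ whose weight
$w(c)$ balances $1$. Such a circuit is found in one step, by observing that
$\det(I-G)$ is a partial sum of the expansion of $\prod_c(1-w(c))$. No
Hungarian scaling, matching theorem or block decomposition is needed.

Theorem~\ref{th-cramer} is the Cramer theorem \cite[Th.~4.18]{AGG14} under
the additional hypothesis that every element is thin or balanced. Here we
prove less than the published statement, and this cannot be avoided: both of
its assertions are false as printed (Examples~\ref{ex-one}
and~\ref{ex-two}). The added hypothesis holds in all the examples to which
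that theorem is applied in~\cite{AGG14}, except those built from cones of
$\mathbb{C}$. We treat the phase extension of the tropical semiring
separately in Proposition~\ref{prop-phase}. We do not revisit the
Gauss--Seidel variant or the complexity results of~\cite{AGG14}.

Several ideas are borrowed. Substitution for a thin quantity and the monotone
iteration go back to Plus~\cite{Plus} and Gaubert~\cite{Gau92}. Reading
Cramer permanents as path weights is the idea of Yoeli's theorem; we prove
the one identity that we need. The proof of \cite[Th.~6.9]{AGG14} also starts
from a circuit, and its Proposition~6.8 uses a product of two factors, of
which our product over all circuits is a global form. In~\cite{AGR}, a Cramer
rule is deduced from a hypothesis comparing ranks, in the same spirit as our
reduction to Proposition~\ref{prop-dep}. Lifting to series, used for the
phase extension, is a standard tropical device; see \cite{BSZ} for lifts of
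matrices over hyperfields.

Section~\ref{sec-prelim} fixes the notation. The three theorems are proved in
Sections~\ref{sec-elim}, \ref{sec-exists} and~\ref{sec-hom}.
Section~\ref{sec-hyp}, on which these proofs do not depend, discusses the
added hypothesis.

\section{Semirings, balances and determinants}\label{sec-prelim}

\subsection{Definitions}
The terminology is that of~\cite{AGG14}. All semirings are commutative, with
$0\neq1$. A \emph{symmetry} of a semiring $\cS$ is the multiplication by an
element $-1$ whose square is $1$; the choice $-1=1$ is allowed. The elements
$a-a$ are called \emph{balanced}. They form an ideal $\cS^\circ$, assumed to
be proper, so no invertible element is balanced. We write $a\bal b$ when
$a-b\in\cS^\circ$. A balance can be multiplied by any element, and a term can
be moved to the other side by changing its sign.

We fix a set $\cS^\vee$ of \emph{thin} elements. It contains $0$ and the
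invertible elements, and it contains no non-zero balanced element. We write
$a\preceq b$ when $b=a+c$ for some $c$. This preorder is compatible with sums
and products. If it is antisymmetric, $\cS$ is \emph{naturally ordered}.

A \emph{modulus} is a surjective semiring morphism $a\mapsto|a|$ onto a
totally ordered idempotent semiring $\cR$, whose addition is the maximum.
Then $a\preceq b$ implies $|a|\leq|b|$. Also $|-1|=1$, since $1$ is the only
square root of $1$ in $\cR$. We write $a\bala b$ when $a\bal b$ and
$|a|=|b|$. For vectors and matrices, all of this is understood entrywise.

\subsection{Determinants and circuits}
Determinants, cofactors and the adjugate $A\adj$ of $A\in\MM_n(\cS)$ are
given by the usual formul\ae, the empty determinant being $1$. Linearity in a
column, the sign rule for permuting rows or columns, and Laplace expansion
remain valid, as they only regroup terms. In particular $(A\adj b)_k$ is the
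determinant of $A$ with column $k$ replaced by $b$. If two rows are equal,
the terms pair off with opposite signs and the determinant is balanced. In
the presence of a modulus,
$|\det A|=\max_\sigma\prod_i|A_{i\sigma(i)}|$ is the permanent of $|A|$.

Let $G\in\MM_n(\cS)$. A \emph{walk} is a sequence $(i_0,\dots,i_l)$ in
$[n]=\{1,\dots,n\}$, with $l\geq0$, and its \emph{weight} is
$G_{i_0i_1}\cdots G_{i_{l-1}i_l}$. It is a \emph{path} if its nodes are
distinct. A \emph{circuit} $c$ is a sequence of $m\geq1$ distinct nodes, up
to rotation, and its weight is $w(c)=G_{i_1i_2}\cdots G_{i_mi_1}$. We shall
use the classical expansion
\begin{equation}\label{e-circuits}
\det(I-G)=\sum_{F}\ \prod_{c\in F}\bigl(-w(c)\bigr),
\end{equation}
where $F$ runs over the sets of pairwise disjoint circuits, including the
empty set. To obtain it, split each permutation into cycles and choose $1$ or
$-G_{ii}$ at each fixed point. A circuit of length $m$ then comes with the
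sign $(-1)^{m-1}(-1)^m=-1$.

\section{Elimination and the Cramer theorem}\label{sec-elim}

\subsection{The elimination axioms}
The next three properties are respectively Properties~4.2--4.3, 4.1 and~4.7
of~\cite{AGG14}.

\begin{pty}[Weak balance elimination]\label{p-weak}
\textup{(a)} A product of non-zero thin elements is non-zero and thin.
\textup{(b)} If $a$ is a thin scalar, $x$ a thin vector and $C$ any matrix,
then $ax\bal b$ and $Cx\bal d$ imply $Cb\bal ad$.
\end{pty}

\begin{pty}\label{p-strong}
If $x,y$ are thin and $x\bal y$, then $x=y$.
\end{pty}

\begin{pty}\label{p-dich}
Every element is thin or balanced.
\end{pty}

\subsection{Cramer's rule}
Everything follows from a statement about homogeneous systems.

\begin{prop}\label{prop-dep}
Let $\cS$ satisfy Properties~\ref{p-weak} and~\ref{p-dich}, and let
$M\in\MM_n(\cS)$. If $Mx\bal0$ for a non-zero thin vector $x$, then $\det M$
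is balanced.
\end{prop}
\begin{proof}
We use induction on $n\geq1$. Let $c_1,\dots,c_n$ be the cofactors of the
last row. We claim that
\begin{equation}\label{e-prop}
c_kx_j\bal x_kc_j\qquad\text{for all }j,k\in[n].
\end{equation}
This is trivial for $j=k$, hence for $n=1$. If $j\neq k$, delete the last row
of $M$ and merge the columns $j$ and $k$ into the single column
$x_jM_{\cdot j}+x_kM_{\cdot k}$. The new square system has a thin solution
with entry $1$ at the merged column, the other entries being those of $x$. By
induction its determinant, which is $\pm(c_kx_j-x_kc_j)$, is balanced. This
proves~\eqref{e-prop}.

If all the $c_j$ are balanced, so is $\det M=\sum_jM_{nj}c_j$. Otherwise some
$c_k$ is non-zero and thin. Then $c_kx$ is not balanced, so $x_k\neq0$
by~\eqref{e-prop}. Substituting \eqref{e-prop} in $\sum_jM_{nj}x_j\bal0$ by
Property~\ref{p-weak}(b), we get $x_k\det M\bal0$. Hence $\det M$ cannot be
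non-zero and thin, and so it is balanced.
\end{proof}

\begin{theorem}[{Cramer theorem, compare with \cite[Th.~4.18]{AGG14}}]
\label{th-cramer}
Let $\cS$ satisfy Properties~\ref{p-weak} and~\ref{p-dich}, and let
$A\in\MM_n(\cS)$, $b\in\cS^n$.
\begin{enumerate}
\item If $x$ is thin and $Ax\bal b$, then $(\det A)x\bal A\adj b$.
\item If Property~\ref{p-strong} also holds, $\det A$ is invertible and
$A\adj b$ is thin, then $Ax\bal b$ has exactly one thin solution, namely
$\hat x=(\det A)^{-1}A\adj b$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Replace column $k$ of $A$ by $x_kA_{\cdot k}-b$, and $x_k$ by $1$. By
Proposition~\ref{prop-dep} the determinant of the new matrix is balanced, and
it equals $x_k\det A-(A\adj b)_k$.

(2) The diagonal entries of $AA\adj$ equal $\det A$, and the others are
determinants with two equal rows. Thus $A\hat x$ is the sum of $b$ and a
balanced vector, so $A\hat x\bal b$. The vector $\hat x$ is thin. By~(1), any
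thin solution satisfies $x\bal\hat x$, hence $x=\hat x$.
\end{proof}

\section{Existence of thin solutions}\label{sec-exists}

From now on $\cT$ is a semiring with a symmetry, a thin set and a modulus
with values in $\cR$.

\subsection{The existence theorem}
The following are Properties~5.2, 5.3 and~5.5 of~\cite{AGG14}. A semiring
having all three is said there to \emph{allow the convergence of monotone
algorithms}.

\begin{pty}\label{p-order}
$\cT$ is naturally ordered. If $x$ is thin and $x\preceq y$, there is a thin
$z$ with $x\preceq z\preceq y$ and $z\bala y$.
\end{pty}

\begin{pty}\label{p-finite}
Every $\preceq$-chain of thin elements having the same modulus is finite.
\end{pty}

\begin{pty}\label{p-inv}
If $d$ is thin and $|d|$ is invertible, there is $\tilde d\in\cT$ such that
$dx\bala y\iff x\bala\tilde dy$, for all $x,y\in\cT$.
\end{pty}

Taking $x=1$ and $y=d$ shows that $|\tilde d|=|d|^{-1}$. If $d$ is
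invertible, one can choose $\tilde d=d^{-1}$.

\begin{theorem}[{\cite[Th.~5.11]{AGG14}}]\label{th-exists}
Let $\cT$ satisfy Properties~\ref{p-order}--\ref{p-inv}. Let
$A\in\MM_n(\cT)$ be such that $|\det A|$ is invertible, and let $b\in\cT^n$.
Then $Ax\bal b$ has a thin solution with $|x|=|\det A|^{-1}|A\adj b|$.
\end{theorem}

\subsection{From subsolutions to solutions}

\begin{lemma}\label{lem-grow}
Assume Properties~\ref{p-order} and~\ref{p-finite}. Let $G\in\MM_n(\cT)$
satisfy $|w(c)|\leq1$ for every circuit $c$, let $h\in\cT^n$, and let $z$ be
a thin vector with $z\preceq Gz+h$. Then there is a thin vector $x$ such that
\[
x\bala Gx+h\qquad\text{and}\qquad|x|=\sum_{l<n}|G|^l\bigl(|z|+|h|\bigr).
\]
\end{lemma}
\begin{proof}
Put $x^0=z$. Given a thin $x^k\preceq Gx^k+h$, Property~\ref{p-order}
provides a thin $x^{k+1}$ with
\[
x^k\preceq x^{k+1}\preceq Gx^k+h,\qquad x^{k+1}\bala Gx^k+h .
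\]
Then $x^{k+1}\preceq Gx^{k+1}+h$, so we can continue. The moduli are
non-decreasing and satisfy $|x^{k+1}|=|G||x^k|+|h|$, whence
$|x^k|=\sum_{l\leq k}|G|^l|z|+\sum_{l<k}|G|^l|h|$. An entry of $|G|^l$ is a
maximum over walks with $l$ arcs. Deleting circuits from a walk does not
decrease the modulus of its weight, and leaves a path, which has fewer than
$n$ arcs. So $|x^k|$ has the announced value for all $k\geq n$. By
Property~\ref{p-finite} the sequence $x^k$ is eventually constant, and its
limit is the required $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-exists}}\label{sec-normal}
Permuting the equations changes $\det A$ and $A\adj b$ only by a sign, so we
may assume that $|\det A|=\prod_i|A_{ii}|$. Each $|A_{ii}|$ is then
invertible. Property~\ref{p-order}, applied to $0\preceq A_{ii}$, gives a
thin $d_i\preceq A_{ii}$ with $|d_i|=|A_{ii}|$. Write
$A=\operatorname{diag}(d_i)+N$ and set
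\begin{equation}\label{e-G}
G_{ij}=-\tilde d_iN_{ij},\qquad h_i=\tilde d_ib_i .
\end{equation}
Thus $|G_{ii}|\leq1$, and $|G_{ij}|=|A_{ij}|/|A_{ii}|$ for $i\neq j$. A
circuit of length at least $2$, completed by fixed points, is a permutation,
whose term in $|\det A|$ is $|w(c)|\prod_i|A_{ii}|$. Hence
\begin{equation}\label{e-contract}
|w(c)|\leq1\qquad\text{for every circuit $c$ of $G$.}
\end{equation}

Lemma~\ref{lem-grow} with $z=0$ gives a thin $x$ with $x\bala Gx+h$. By
Property~\ref{p-inv}, $d_ix_i\bal b_i-(Nx)_i$ for all $i$, that is,
$Ax\bal b$. Moreover $|x_k|$ is the maximum of
\begin{equation}\label{e-path}
|G_{i_0i_1}\cdots G_{i_{l-1}i_l}\,h_{i_l}|
\end{equation}
over the paths starting at $i_0=k$. On the other hand,
$|\det A|^{-1}|(A\adj b)_k|$ is the permanent of the matrix
$(|A_{ij}|/|A_{ii}|)$ with column $k$ replaced by $|h|$. In a term of this
permanent, the cycle through $k$ contributes one of the
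products~\eqref{e-path}, and each of these products occurs. The other cycles
contribute at most $1$ by~\eqref{e-contract}, and exactly $1$ when they are
fixed points. So the permanent equals $|x_k|$.\qed

\begin{remark}
For $z=0$, the sequence $x^k$ is the Jacobi sequence of
\cite[Th.~5.20]{AGG14}, and the proof also gives the bounds stated there.
The moduli are constant from step $n$ on, even without
Property~\ref{p-finite}. So is the sequence itself, if comparable thin
elements of the same modulus are equal.
\end{remark}

\section{Homogeneous systems and the Gondran--Minoux theorem}\label{sec-hom}

We need one more group of axioms.

\begin{pty}\label{p-hom}
\textup{(a)} $\cR$ is a semifield, and every element of $\cT$ is invertible
or balanced.
\textup{(b)} If $x$ is balanced and $|y|\leq|x|$, then $x+y$ is balanced.
\textup{(c)} If $1\bal w$, then $|w|\geq1$.
\end{pty}

Conditions (a) and (b) are Properties~6.2 and~6.5 of~\cite{AGG14}.
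Condition~(c) follows from their Property~6.4, applied to the two-term sum
$1-w$. The rest of that property is not used, and neither is their
Property~6.3.

\begin{theorem}[{Compare with \cite[Th.~6.9]{AGG14}}]\label{th-hom}
Let $\cT$ satisfy Properties~\ref{p-weak}, \ref{p-order}--\ref{p-inv}
and~\ref{p-hom}, and let $A\in\MM_n(\cT)$. The system $Ax\bal0$ has a
non-zero thin solution if and only if $\det A$ is balanced.
\end{theorem}
\begin{proof}
Property~\ref{p-hom}(a) implies Property~\ref{p-dich}, so necessity is
Proposition~\ref{prop-dep}. Conversely, let $\det A$ be balanced.

\emph{Case 1: $|\det A|=0$.} Take a largest square submatrix $A_{K,J}$,
possibly empty, such that $\delta=|\det A_{K,J}|\neq0$. Choose a column
$k\notin J$ and put $J'=J\cup\{k\}$. Set $x_k=1$ and $x_j=0$ for
$j\notin J'$. By Theorem~\ref{th-exists}, there are thin $x_j$, $j\in J$,
such that the rows in $K$ are satisfied and
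$|x_j|=\delta^{-1}|\det A_{K,J'\setminus\{j\}}|$ for all $j\in J'$. For
$i\notin K$, expansion along row $i$ gives
\[
|(Ax)_i|=\delta^{-1}|\det A_{K\cup\{i\},J'}|=0 .
\]
Thus $(Ax)_i$ is not invertible, and so it is balanced.

\emph{Case 2: $|\det A|\neq0$.} Normalize $A$ as in
Section~\ref{sec-normal}. The $d_i$ are non-zero and thin, hence invertible,
and we take $\tilde d_i=d_i^{-1}$ in~\eqref{e-G}. After dividing row $i$ by
$d_i$, we may assume that $A=I-G$, with $|\det A|=1$ and
with~\eqref{e-contract}. By~\eqref{e-circuits}, the product over all circuits
expands as
\[
\prod_c\bigl(1-w(c)\bigr)=\det A+r,\qquad|r|\leq1 ,
\]
where $r$ collects the sets of circuits that are not pairwise disjoint. This
product is balanced by Property~\ref{p-hom}(b), so one of its factors is not
invertible. Hence some circuit $c$ satisfies $1\bal w(c)$, and $|w(c)|=1$ by
Property~\ref{p-hom}(c).

Say $c=(1,\dots,m)$, and let $a_i=G_{i,i+1}$, the index $m+1$ being read
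as~$1$. There are invertible elements $g_i$ such that
\[
g_i\bala a_i\quad(i\in[m]),\qquad g_1\cdots g_m=1 .
\]
Indeed, if all the $a_i$ are invertible, take $g_i=a_i$ for $i<m$ and
$g_m=a_mw(c)^{-1}$. Otherwise, rotate $c$ so that $a_m$ is balanced. For
$i<m$, Property~\ref{p-order} gives a thin $g_i\bala a_i$, which is non-zero
and so invertible. Then $g_m=(g_1\cdots g_{m-1})^{-1}$ has the modulus of
$a_m$, and $g_m\bal a_m$ by Property~\ref{p-hom}(b).

Let $G'$ be $G$ with the entries $a_i$ replaced by $g_i$, so that
$|G'|=|G|$. Put $z_i=g_i\cdots g_m$ for $i\leq m$, and $z_i=0$ for $i>m$.
Then $z_i=g_iz_{i+1}$ around the circuit, hence $z\preceq G'z$.
Lemma~\ref{lem-grow} with $h=0$ gives a thin $x$ with $x\bal G'x$ and
$|x|\geq|z|$, so $x\neq0$. For $i\leq m$, Property~\ref{p-weak}(b) lets us
substitute $a_i$ for the thin element $g_i$ in row $i$ of this system. The
result is $x\bal Gx$, that is, $Ax\bal0$.
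\end{proof}

\section{On the hypotheses of the Cramer theorem}\label{sec-hyp}

\subsection{The phase extension}
The non-zero elements of the phase extension of the tropical
semiring~\cite{AGG14} are the pairs $(\Phi,r)$, where $\Phi\neq\{0\}$ is a
closed convex cone of $\mathbb{C}$ and $r\in\mathbb{R}$. A sum keeps the pair
with the larger $r$, and adds the cones in case of a tie. The product is
$(\Phi\Phi',r+r')$, where $\Phi\Phi'$ is the cone generated by the pointwise
products, and $-(\Phi,r)=(-\Phi,r)$. A pair is thin if $\Phi$ is a half-line,
and balanced if $\Phi$ is a line or the plane. Properties~\ref{p-weak}(a)
and~\ref{p-strong} clearly hold, but Property~\ref{p-dich} fails.

\begin{prop}\label{prop-phase}
The conclusions of Proposition~\ref{prop-dep} and Theorem~\ref{th-cramer}
hold in the phase extension.
\end{prop}
\begin{proof}
It suffices to prove the first one, from which the second is deduced as
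before. Work in the integral domain of finite sums
$\sum_{s\in\mathbb{R}}\gamma_st^s$ with complex coefficients. Put
$L(0)=\{0\}$, and let $L(\Phi,r)$ consist of the sums with
$\gamma_r\in\relint\Phi$ and $\gamma_s=0$ for $s>r$. Each $\Phi$ is generated
by finitely many vectors, and its relative interior is the set of their
combinations with positive coefficients \cite[Th.~6.6]{Roc}. Therefore
\[
L(a+a')=L(a)+L(a'),\quad L(a)L(a')\subset L(aa'),\quad L(-a)=-L(a),
\]
and $a$ is balanced if and only if $0\in L(a)$.

Let $Mx\bal0$ with $x$ thin and non-zero. Put $\xi_j=ut^r$ if
$x_j=(\mathbb{R}_+u,r)$, and $\xi_j=0$ if $x_j=0$. Then $L(ax_j)=L(a)\xi_j$
for all $a$, so $0\in\sum_jL(M_{ij})\xi_j$ for every row $i$. Hence there are
$\tilde M_{ij}\in L(M_{ij})$ with $\tilde M\xi=0$. As $\xi\neq0$, we get
$0=\det\tilde M\in L(\det M)$.
\end{proof}

\subsection{Two counterexamples}
Theorem~4.18 of~\cite{AGG14} is Theorem~\ref{th-cramer} without
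Property~\ref{p-dich}. Its proof is a reference to~\cite{AGG09}, where every
element is invertible or balanced, together with the assertion that
Property~\ref{p-weak}(a) can replace this fact. The two semirings below
satisfy Properties~\ref{p-weak} and~\ref{p-strong} and show that it cannot.

In both, we check Property~\ref{p-weak}(b) through the condition
\begin{equation}\label{e-suff}
t\text{ thin and }t\bal s\ \Longrightarrow\ s\in t+\cS^\circ .
\end{equation}
Given Property~\ref{p-weak}(a), this is enough: $ax\bal b$ then gives
$b=ax+\nu$ with $\nu$ balanced, and $Cb-ad=a(Cx-d)+C\nu$.

\begin{example}[Failure of the first assertion]\label{ex-one}
Let $\cS$ be the subsemiring of $\mathbb{Q}[u,v]$ generated by $u$, $v$ and
$(u+v)/2$, with the identity as symmetry. Then $\cS^\circ=2\cS$. Constant
terms of elements of $\cS$ are natural numbers, so $1$ is not balanced and is
the only invertible element. Take $\cS^\vee=\{0,1\}$.
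Properties~\ref{p-weak}(a) and~\ref{p-strong} are clear. If $1+s=2s'$ with
$s'\in\cS$, then $s'$ has a non-zero constant term, so $s'=1+s''$ with
$s''\in\cS$, and $s=1+2s''$. This proves~\eqref{e-suff}. Now
\[
A=\begin{pmatrix}u&v\\v&u\end{pmatrix},\qquad
x=\begin{pmatrix}1\\1\end{pmatrix}
\]
satisfy $Ax\bal0$. However, $\det A=u^2+v^2$ is not balanced. Indeed, a
product of two generators involving $(u+v)/2$ contains the monomial $uv$, so
$(u^2+v^2)/2\notin\cS$.
\end{example}

\begin{example}[Failure of uniqueness]\label{ex-two}
Let $\BB=\{0,1,-1,1^\circ\}$ be the symmetrized Boolean semiring, which is
idempotent with $1-1=1^\circ$. In the semimodule $\BB X\oplus\BB Y$, identify
all elements having a coefficient $1^\circ$ to one element $\infty$. The
quotient is $V=\{0,\pm X,\pm Y,\pm X\pm Y,\infty\}$. Make $E=\BB\oplus V$ a
semiring by setting $VV=0$. Then $E^\circ=\{0,1^\circ\}\oplus\{0,\infty\}$.

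Let $\cS$ be the subsemiring of
$\mathbb{Z}[X,Y]\times\mathbb{Z}[X,Y]\times E$ generated by $-1$ and
\begin{gather*}
p=(1,0,1),\qquad q=(0,1,1),\\
f=(X,X,X),\qquad g=(Y,Y,Y),\qquad z=(X,-Y,Y-X).
\end{gather*}
Since $pq=(0,0,1)$, we have $\cS^\circ=\{0\}\times\{0\}\times E^\circ$. The
third component of an invertible element is $\pm1$, and this fixes the sign
of the other two, so $\pm1$ are the only invertible elements. Put
\[
y_1=pf-qg=(X,-Y,X-Y),\qquad y_2=qf+pg=(Y,X,X+Y).
\]
Let $\cS^\vee$ consist of $0$ and the products of $-1$, $y_1$, $y_2$, $z$.
Such a product has a non-zero first component, so this is a thin set with
Property~\ref{p-weak}(a). Distinct thin elements differ in their first two
components, except for the pairs $y_1,z$ and $-y_1,-z$. As
$y_1-z=(0,0,X-Y)$ is not balanced, Property~\ref{p-strong} holds.

We check~\eqref{e-suff}. Let $t$ be thin and $t\bal s$. The first two
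components of $s$ and $t$ agree, so we must show that
$s_3\in t_3+E^\circ$. This is immediate if $t_3\in\{0,\pm1\}$. Up to sign,
the remaining cases are $t\in\{y_1,y_2,z\}$. Then the $\BB$-part of $s_3$ is
balanced, and it suffices to show that its $V$-part $\sigma$ equals $t_3$
whenever $\sigma\neq\infty$. Write $s$ as a sum of products of generators.
Only the terms $\pm cf$, $\pm cg$, $\pm cz$ with $c\in\{1,p,q,pq\}$
contribute to $\sigma$, or to the linear parts of the first two components.
\begin{itemize}
\item If $t=y_2$, the first two components require a term $+cg$ and a term
$+cf$. So $\sigma=X+Y=t_3$.
\item If $t\in\{y_1,z\}$, either a term $\pm cz$ occurs, or the first two
components require a term $+cf$ and a term $-cg$. In both cases
$\sigma=\pm t_3$. Since $t_3+t_3=t_3$ is not balanced, $\sigma=t_3$.
\end{itemize}

Finally, take
\[
A=\begin{pmatrix}p&q\\-q&p\end{pmatrix},\qquad
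b=\begin{pmatrix}f\\g\end{pmatrix}.
\]
Then $\det A=p+q=1$, and $A\adj b=(y_1,y_2)^\top$ is thin. For
$x_1\in\{y_1,z\}$, both $px_1+qy_2-f$ and $-qx_1+py_2-g$ are equal to
$(0,0,\infty)$. Thus $(y_1,y_2)^\top$ and $(z,y_2)^\top$ are two distinct
thin solutions of $Ax\bal b$.
\end{example}

These examples do not affect Theorems~5.11 and~6.9 of~\cite{AGG14}, which
were proved above in their stated generality.

\end{document}
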